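\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rp}{R^{\psi}_{\rho}}
\newcommand{\run}{\rho^{\mathrm{un}}}
\newcommand{\w}{\mathbf w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\CO}{\mathfrak C(\OO)}
\newcommand{\cV}{\check{\mathbf V}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
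\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Crystabelline deformation rings are Cohen--Macaulay]{A short proof that crystabelline deformation rings are Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Pa\v{s}k\={u}nas on the Cohen--Macaulayness of crystabelline deformation rings, in its full generality. The main step compares the lengths of two compact inductions modulo admissible representations.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$ and a finite extension $L$ of $\Qp$, and write $\OO$, $\varpi$, $k$ for its ring of integers, a uniformizer and the residue field. Let $G_{\Qp}$ be the absolute Galois group of $\Qp$, let $\epsilon$ be the cyclotomic character and $\omega$ its reduction. Consider a continuous representation $\rho:G_{\Qp}\to\GL_2(k)$ with $\End_{G_{\Qp}}(\rho)=k$, and a continuous character $\psi:G_{\Qp}\to\OO^\times$ such that $\psi\epsilon$ lifts $\det\rho$. Among the deformations of $\rho$ with determinant $\psi\epsilon$ there is a universal one, $\run$, defined over a complete local ring $(\Rp,\mm)$. Given integers $\w=(a,b)$ with $a<b$ and an inertial type $\tau$, Kisin \cite{Ki} constructs a reduced $\OO$-flat quotient $R^{\psi,\mathrm{cr}}_\rho(\w,\tau)$ of $\Rp$. The closed points of its generic fibre are the potentially crystalline deformations with Hodge--Tate weights $\w$ and inertial type $\tau$.

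The purpose of this paper is to give a simpler proof of the following result.

\begin{thm}[Hu--Pa\v{s}k\={u}nas {\cite[Thm.1.1]{HP}}]\label{main}
Let $\rho$ be as above. For $p=3$, suppose that no twist of $\rho$ has the form $\smatr{\omega}{*}{0}{1}$. Let $\theta_1\neq\theta_2$ be smooth $L^\times$-valued characters of the inertia group of $\Qp$ that extend to the Weil group. Then $R^{\psi,\mathrm{cr}}_\rho(\w,\theta_1\oplus\theta_2)$ is Cohen--Macaulay or zero, for all $\w$ and $\psi$.
\end{thm}

Write $R$ for this ring, and put $G=\GL_2(\Qp)$, $K=\GL_2(\Zp)$. Like Hu and Pa\v{s}k\={u}nas, we start from the earlier work \cite{Pa15,Pa16}. There one finds a finite dimensional representation $V$ of $K$ and, for each $K$-stable lattice $\Theta$ in $V$, a faithful Cohen--Macaulay $R$-module $M(\Theta)$. The problem is to pass from these modules to the ring. We allow lattices in all the powers $V^{\oplus n}$, and prove that
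\begin{equation}\label{star}\tag{$*$}
R/\varpi R\ \text{ acts faithfully on }\ \bigoplus_{n\geq 1}\ \bigoplus_{\Theta\subset V^{\oplus n}} M(\Theta)/\varpi M(\Theta).
\end{equation}
This module has no $\mm$-torsion, so neither does $R/\varpi R$, and the theorem follows.

There are two steps in the proof of \eqref{star}. The first is Theorem \ref{saturated}: if $V$ has finite multiplicity in a unitary representation of $G$, then the $\OO[G]$-module generated by the $V$-isotypic vectors of the unit ball is saturated in the unit ball. The reason is that the assumption $\theta_1\neq\theta_2$ provides a coefficient system on the Bruhat--Tits tree whose $0$-chains and $1$-chains are induced from the same representation. After reduction modulo $\varpi$ they have the same finite length modulo admissible representations, and this leaves no room for extra relations. The second step, Proposition \ref{ann}, is a short application of Colmez's functor. For the saturated modules that we meet, it shows that taking annihilators commutes with reduction modulo $\varpi$.

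The only proof of Theorem \ref{main} that we know of is the original one, and ours is indebted to it. The plan of generating a lattice by its $V$-isotypic vectors comes from \cite{HP}. So does the observation that the extra relations embed into a compact induction \cite[\S4.1]{HP}. Studying lattices through coefficient systems is an idea of Vign\'eras \cite{Vi}, see also \cite{Pa09}. Working modulo admissible representations is in the spirit of the localization theory of Dotto--Emerton--Gee \cite{DEG}.

The new ingredients are the length count and the route through \eqref{star}. The count, together with an application of Mackey's formula, replaces the appeals in \cite{HP} to the finiteness theorem of Berger--Breuil \cite{BB}, to the Schneider--Stuhler resolution and to the Bushnell--Kutzko theory of types. The route through \eqref{star} removes the construction of a regular element $x\in R$, the computation of the ranks of $R/x^nR$ from Breuil--M\'ezard multiplicities, and the analysis of the irreducible constituents of the Banach spaces at closed points. It also removes the separate treatment of generic and non-generic $\rho$.

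The substantial results that we quote are the exactness of Colmez's functor and the description of its kernel (\S\ref{notation}), Theorem \ref{input}, and the results of Barthel--Livn\'e and Breuil used in Lemma \ref{BL}. All of them predate \cite{HP}, whose proof rests on the same works. Theorem \ref{input} depends on the $p$-adic Langlands correspondence, and hence indirectly on \cite{BB}. No result proved in \cite{HP} is used.

Our argument does not cover the crystalline case $\theta_1=\theta_2$. Cohen--Macaulayness is known there in bounded ranges of weights, by \cite[\S7]{HP} and by recent work of Bao \cite{Bao}. For wildly ramified types and reducible, very generic $\rho$, An \cite{An} has computed the number of irreducible components of $R$ and their multiplicities.

\subsection{Organization}
Notation is fixed in \S\ref{notation}. In \S\ref{prelim} we state what is needed from \cite{Pa15,Pa16} and prove the result on annihilators. The saturation theorem is proved in \S\ref{rep}, which involves no Galois representations. The two are combined in \S\ref{proof}.

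\section{Notation}\label{notation}

We write $Z$ for the centre of $G$, $I\subset K$ for the subgroup of matrices that are upper triangular modulo $p$, and $I_1$ for the pro-$p$ Sylow subgroup of $I$. The element $t=\smatr01p0$ normalizes $I$, and $t^2\in Z$. The groups
\[G_0=KZ,\qquad G_1=IZ\sqcup tIZ\]
are the stabilizers of a vertex and of an adjacent edge of the Bruhat--Tits tree. Let $\sgn:G_1/IZ\to\{\pm1\}$ be the non-trivial character. For $H$ open in $G$ we identify $\cInd_H^GD$ with $\OO[G]\otimes_{\OO[H]}D$. By local class field theory we regard $\theta_1,\theta_2$ as characters of $\Zp^\times$, and $\psi$ as a character $\zeta$ of $Z$.

A \emph{lattice} in an $L$-vector space is an $\OO$-submodule which spans the space and contains no $L$-line. A submodule $\cL$ of a lattice $\cL'$ is \emph{saturated} if $\cL\cap\varpi\cL'=\varpi\cL$, or equivalently if $\cL'/\cL$ is $\OO$-torsion free.

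Pontryagin duality is denoted by $\vee$. Let $\CO$ be the category of Pontryagin duals of those smooth $\OO$-torsion representations of $G$ which have central character $\zeta$ and are locally of finite length. Colmez's functor \cite{Co}, in the normalization of \cite[\S3]{Pa15}, is an exact covariant $\OO$-linear functor $\cV$ from $\CO$ to compact $\OO\br{G_{\Qp}}$-modules. It kills an irreducible object only if $\SL_2(\Qp)$ acts trivially on that object.

\section{Preliminaries}\label{prelim}

We work under the hypotheses of Theorem \ref{main}. Write $R=\Rp/\fa$ and assume $R\neq0$. Replacing $\OO$ by the integers $\OO'$ of a finite extension of $L$ replaces $R$ by $R\otimes_\OO\OO'$, which is Cohen--Macaulay if and only if $R$ is. So we may take $L$ as large as the references require.

\subsection{The modules $M(\Theta)$}\label{modules}
Let $c\geq1$ be minimal such that $\theta_1=\theta_2$ on $1+p^c\Zp$. Define a subgroup $J$ of $I$ and a character $\theta$ of $J$ by
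\begin{equation}\label{theta}
J=\{g\in K: g_{21}\in p^c\Zp\},\qquad \theta(g)=(\theta_1\theta_2^{-1})(g_{11})\,\theta_2(\det g).
\end{equation}
The type attached to $\theta_1\oplus\theta_2$ in \cite{He} is the absolutely irreducible representation $\Ind_J^K\theta$. Put
\[W=\Sym^{b-a-1}L^2\otimes{\det}^a,\qquad V=(\Ind_J^K\theta)\otimes W.\]
Since $W$ is absolutely irreducible under every open subgroup of $K$, the representation $V$ is absolutely irreducible.

Suppose that $\Rp$ acts continuously on an object $N$ of $\CO$, commuting with $G$. For a smooth $\OO$-torsion representation $\lambda$ of $K$ of finite length, and for a $K$-stable lattice $\Theta$ in some $V^{\oplus n}$, one defines $\Rp$-modules
\[M(\lambda)=\Hom_K(\lambda,N^\vee)^\vee,\qquad M(\Theta)=\Hom^{\cont}_{\OO\br K}(N,\Theta^d)^d,\]
where $(-)^d=\Hom_\OO(-,\OO)$.

\begin{thm}[Pa\v{s}k\={u}nas]\label{input}
One can choose $N$ so that the following hold.
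\begin{enumerate}
\item[(a)] $N$ is finitely generated over $\Rp\br K$, and $N^\vee$ is injective among smooth $\OO$-torsion representations of $K$ on which $Z\cap K$ acts by $\zeta$.
\item[(b)] $N^\vee$ has no non-zero vector fixed by $\SL_2(\Qp)$.
\item[(c)] $\cV(N)\cong\run$ as $\Rp\br{G_{\Qp}}$-modules.
\item[(d)] For each $K$-stable lattice $\Theta$ in $V$, the $\Rp$-module $M(\Theta)$ is finitely generated and Cohen--Macaulay of dimension $2$, with annihilator $\fa$.
\end{enumerate}
\end{thm}

For $p\geq5$ this is in \cite[\S\S6.1--6.2]{Pa15}. Parts (b) and (c) are the conditions (N1) and (N2) of \cite[\S4]{Pa15}, and for (d) see \cite[Cor.6.5, Thm.2.44, Cor.6.22, Prop.6.23]{Pa15}. For $p=2,3$ see \cite[\S2.3]{Pa16}, especially Propositions 2.27 and 2.33.

We fix such an $N$, and put
\[\Pi^0=\Hom_\OO^{\cont}(N,\OO),\qquad \Pi=\Pi^0[1/p].\]
The natural map $\Pi^0\otimes_\OO L/\OO\to N^\vee$ is injective, so $\Pi^0/\varpi\Pi^0$ is smooth. We record the formal consequences of (a) that we need, from \cite[Lem.2.3, Lem.2.14, Prop.2.22]{Pa15}. The functor $\lambda\mapsto M(\lambda)$ is exact on representations with central character $\zeta$, and $M(\Theta)/\varpi M(\Theta)\cong M(\Theta/\varpi\Theta)$. Moreover, let $\nn$ be a maximal ideal of $\Rp[1/p]$ with residue field $\kappa(\nn)$, and let $\Pi[\nn]$ be the subspace killed by $\nn$. Then for $\Theta\subset V$ we have
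\begin{equation}\label{fibre}
\dim_L\Hom_K(V,\Pi[\nn])=\dim_L\kappa(\nn)\otimes_{\Rp}M(\Theta).
\end{equation}
By (d) this number is finite, and it is non-zero when $\nn\supset\fa$. In particular $Z\cap K$ acts on $V$ by $\zeta$.

\subsection{Annihilators}
All annihilators are taken in $\Rp$. The next proof combines two familiar devices: the use of (b) to ensure that $\cV$ loses no information, as in \cite[\S4]{Pa15} and \cite[\S5.3]{HP}, and a rank one idempotent on the Galois side, as for instance in \cite[\S3]{Pa17}.

\begin{prop}\label{ann}
If $\cL$ is a saturated $\Rp[G]$-submodule of $\Pi^0$, then
\[\Ann(\cL/\varpi\cL)=\Ann(\cL)+(\varpi).\]
\end{prop}

\begin{proof}
The image of $k[G_{\Qp}]$ in $\End_k(\rho)$ contains a rank one idempotent $\bar e$ whose image generates $\rho$. If $\rho$ is irreducible, this is clear, since that algebra is all of $\End_k(\rho)$. Otherwise $\rho$ is a non-split extension of two distinct characters. Choose $g$ on which they differ, and take the spectral projector of $\rho(g)$ onto the eigenline which is not $G_{\Qp}$-stable.

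Lift $\bar e$ to an element $y$ in the image of $\Rp[G_{\Qp}]$ in $\End_{\Rp}(\run)$. By Hensel's lemma the characteristic polynomial of $y$ has roots $y_0\equiv0$ and $y_1\equiv1$ modulo $\mm$. Then $e=(y-y_0)/(y_1-y_0)$ is an idempotent lifting $\bar e$. By Nakayama's lemma, $e\run$ is a cyclic $\Rp$-module which generates $\run$ over $\Rp[G_{\Qp}]$.

As $\cL$ is saturated, $\cL\otimes_\OO L/\OO$ embeds into $N^\vee$. Its dual $Q$ is therefore a quotient of $N$, and
\[\Ann(Q)=\Ann(\cL),\qquad Q/\varpi Q\cong(\cL/\varpi\cL)^\vee.\]
By (c), $\cV(Q)$ is a quotient of $\run$. Hence its direct summand $e\cV(Q)$ is a cyclic $\Rp$-module, with the same annihilator as $\cV(Q)$.

We claim that this annihilator is $\Ann(Q)$. Suppose that $r\in\Rp$ and $rQ\neq0$. Then $rQ$ has an irreducible quotient $S$ in $\CO$. As $S$ is also a quotient of $N$, part (b) gives $\cV(S)\neq0$. By exactness $r\cV(Q)=\cV(rQ)\neq0$, which proves the claim.

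Thus $\Rp/\Ann(\cL)$ is a direct summand of the $\Rp$-module $\cV(Q)$. An element killing $\cL/\varpi\cL$ kills $\cV(Q/\varpi Q)=\cV(Q)/\varpi\cV(Q)$, and so lies in $\Ann(\cL)+(\varpi)$. The other inclusion is obvious.
\end{proof}

\section{Input from representation theory}\label{rep}

In this section $\Phi$ is an $L$-representation of $G$ with central character $\zeta$, and $\Phi^0$ is a $G$-stable lattice in $\Phi$ such that $\Phi^0/\varpi\Phi^0$ is smooth.

\subsection{Diagrams and lengths}
Admissible representations form a Serre subcategory of the category of smooth $k$-representations of $G$, because $k\br K$ is noetherian; see \cite[\S2.2]{Em}. Let $\ell(\pi)\in\mathbb Z_{\geq0}\cup\{\infty\}$ be the length of $\pi$ in the quotient category. The function $\ell$ is additive in short exact sequences, and it vanishes exactly on the admissible representations.

The next two lemmas are known; compare \cite[\S2.1]{DEG} and \cite[\S4.1]{HP}.

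\begin{lem}\label{BL}
If $D$ is a finite dimensional smooth $k$-representation of $G_0$ with a central character, then $\ell(\cInd_{G_0}^GD)<\infty$.
\end{lem}

\begin{proof}
By additivity we may assume that $D$ is irreducible, hence absolutely irreducible. Put $\pi=\cInd_{G_0}^GD$. It is enough to show that $\pi/\pi'$ is admissible for every subrepresentation $\pi'\neq0$, and for this we may extend scalars to $\bar k$. Barthel and Livn\'e show that $\End_G(\pi)=\bar k[T]$, and that $(\pi')^{I_1}$ has finite codimension in $\pi^{I_1}$ \cite[Prop.8, Prop.18]{BL}. Take $0\neq v\in D^{I_1}$. Then $f(T)(1\otimes v)\in\pi'$ for some polynomial $f\neq0$, and since $1\otimes v$ generates $\pi$ we get $f(T)\pi\subset\pi'$. Finally, $\pi/(T-\mu)\pi$ is admissible for every $\mu\in\bar k$, by \cite[Thm.30]{BL} if $\mu\neq0$ and by \cite[Cor.4.1.4]{Br} if $\mu=0$. Hence so is $\pi/f(T)\pi$.
\end{proof}

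\begin{lem}\label{nosub}
If $D$ is any smooth $k$-representation of $G_1$, then $\cInd_{G_1}^GD$ has no non-zero admissible subrepresentation.
\end{lem}

\begin{proof}
Each element of $\cInd_{G_1}^GD$ has finite support in the set $G/G_1$ of edges of the tree. If $\pi$ is an admissible subrepresentation, then the union $F$ of the supports of the elements of $\pi^{I_1}$ is finite and $I_1$-stable. Suppose $0\neq f\in\pi$. After translating by a large power of $\smatr p001$, we may assume that the support of $f$ is disjoint from $F$. The same then holds for every element of $k[I_1]f$. But $I_1$ is pro-$p$, so $k[I_1]f$ contains a non-zero element of $\pi^{I_1}$, a contradiction.
\end{proof}

Define exact functors on $\OO[G_0]$-modules and on $\OO[G_1]$-modules respectively by
\[C_0(D)=\cInd_{G_0}^GD,\qquad C_1(D)=\cInd_{G_1}^G(D\otimes\sgn).\]
Tensoring the augmented chain complex of the tree with an $\OO[G]$-module $\pi$ gives an exact sequence
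\begin{equation}\label{tree}
0\longrightarrow C_1(\pi)\overset{\partial}{\longrightarrow}C_0(\pi)\overset{\eta}{\longrightarrow}\pi\longrightarrow0,
\end{equation}
where $\partial(g\otimes v)=g\otimes v-gt\otimes t^{-1}v$ and $\eta(g\otimes v)=gv$. If $D_1\subset D_0\subset\pi$ and each $D_i$ is $G_i$-stable, then $\partial$ maps $C_1(D_1)$ into $C_0(D_0)$.

\begin{prop}\label{count}
Let $X\subset X_1\subset X_0$ be finite dimensional subspaces of $\Phi$, stable under $IZ$, $G_1$ and $G_0$ respectively. Assume that
\[X_i\cong\Ind_{IZ}^{G_i}X\quad\text{for } i=0,1.\]
Then the $\OO[G]$-module $\cL$ generated by $X_0\cap\Phi^0$ is saturated in $\Phi^0$.
\end{prop}

\begin{proof}
Let $\cX$, $\cX_1$, $\cX_0$ be the intersections of $X$, $X_1$, $X_0$ with $\Phi^0$. They are saturated, so their reductions modulo $\varpi$ are subspaces $D\subset D_1\subset D_0$ of $\pi=\Phi^0/\varpi\Phi^0$.

Since $\sgn$ is trivial on $IZ$, we also have $X_1\otimes\sgn\cong\Ind_{IZ}^{G_1}X$. The semisimplified reduction of a finite dimensional representation is independent of the stable lattice. Therefore $D_0$ has the same Jordan--H\"older factors as $\Ind_{IZ}^{G_0}D$, and $D_1\otimes\sgn$ has the same as $\Ind_{IZ}^{G_1}D$. Transitivity of induction and Lemma \ref{BL} give
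\begin{equation}\label{equal}
\ell(C_1(D_1))=\ell(\cInd_{IZ}^GD)=\ell(C_0(D_0))<\infty.
\end{equation}

Let $\cK=\{z\in C_1(\pi):\partial z\in C_0(D_0)\}$. It contains $C_1(D_1)$, and $\partial$ embeds it into $C_0(D_0)$. By \eqref{equal}, the quotient $\cK/C_1(D_1)$ is admissible. It is also a subrepresentation of $C_1(\pi/D_1)$, so Lemma \ref{nosub} shows that $\cK=C_1(D_1)$.

Now let $f\in\cL\cap\varpi\Phi^0$, and write $f=\eta(y)$ with $y\in C_0(\cX_0)$. The reduction of $y$ is killed by $\eta$, so by \eqref{tree} it lies in $\partial\cK=\partial C_1(D_1)$. Thus $y=\partial z+\varpi y'$ with $z\in C_1(\cX_1)$ and $y'\in C_0(\cX_0)$. It follows that $f=\varpi\eta(y')\in\varpi\cL$.
\end{proof}

\subsection{Principal series types}
With the notation of \S\ref{modules}, put
\[Y=\Ind_J^I\theta,\qquad U=Y\otimes W.\]
Then $\Ind_I^KU\cong V$, so $U$ is absolutely irreducible. For $h\in G$, a superscript $h$ denotes the conjugate representation, in which $g$ acts as $h^{-1}gh$ did. As $W$ is a representation of $G$, we have $U^t\cong Y^t\otimes W$.

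\begin{lem}\label{types}
We have $\Ind_I^KU^t\cong V$ and $U^t\not\cong U$.
\end{lem}

\begin{proof}
Let $\alpha=\smatr p001$. Since $t\in K\alpha$,
\[\Ind_I^KY^t\cong\Ind_{tJt^{-1}}^K\theta^t\cong\Ind_{\alpha J\alpha^{-1}}^K\theta^\alpha.\]
Conjugation by $\alpha$ changes neither $g_{11}$ nor $\det g$, so by \eqref{theta} the characters $\theta$ and $\theta^\alpha$ agree on $J\cap\alpha J\alpha^{-1}$. Mackey's formula yields a non-zero map $\Ind_J^K\theta\to\Ind_I^KY^t$. Its source is irreducible and the dimensions agree, so it is an isomorphism. Tensoring with $W$ gives the first assertion.

By the choice of $c$ there is $u\in\Zp^\times$ with $u\equiv1\pmod{p^{c-1}}$ and $\theta_1(u)\neq\theta_2(u)$. These conditions are open, so we may assume that $u$ is not a root of unity. Let $h=\smatr u001$. For $g\in I$ we have
\[ghg^{-1}=1+(u-1)\,g\smatr1000g^{-1}\equiv\smatr u*01\pmod{p^c}.\]
Hence $ghg^{-1}\in J$ and $\theta(ghg^{-1})=\theta_1(u)$, so $h$ acts on $Y$ by the scalar $\theta_1(u)$. The central element $h\cdot t^{-1}ht=\smatr u00u$ acts on $Y$ by $\theta_1(u)\theta_2(u)$, so $h$ acts on $Y^t$ by $\theta_2(u)$. The trace of $h$ on $W$ is $u^a+\dots+u^{b-1}\neq0$. Therefore $h$ has different traces on $U$ and on $U^t$.
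\end{proof}

\begin{thm}\label{saturated}
Suppose that the $V$-isotypic subspace $X_0$ of $\Phi|_K$ is finite dimensional. Then the $\OO[G]$-module generated by $X_0\cap\Phi^0$ is saturated in $\Phi^0$.
\end{thm}

\begin{proof}
Let $X$ be the $U$-isotypic subspace of $\Phi|_I$. Frobenius reciprocity identifies $\Hom_I(U,\Phi)$ with $\Hom_K(V,\Phi)$. If $n$ is the dimension of this space, then $X\cong U^{\oplus n}$ and $X_0\cong V^{\oplus n}$. Thus $X_0\cong\Ind_{IZ}^{G_0}X$.

We have $tX\cong(U^t)^{\oplus n}$. Both $U$ and $U^t$ induce to $V$, so the $K$-spans of $X$ and of $tX$ are quotients of $V^{\oplus n}$, and hence lie in $X_0$. As $U\not\cong U^t$, we have $X\cap tX=0$. Therefore $X_1=X\oplus tX$ is a subspace of $X_0$ isomorphic to $\Ind_{IZ}^{G_1}X$, and Proposition \ref{count} applies.
\end{proof}

\begin{rem}
Take for $\Phi$ the tensor product of $W$ with a smooth principal series of type $\theta_1\oplus\theta_2$. It is irreducible, so the saturated submodule in Theorem \ref{saturated} is all of $\Phi^0$. Hence every $G$-stable lattice in $\Phi$ is finitely generated. Its reduction is $C_0(D_0)/\partial C_1(D_1)$, which is admissible by \eqref{equal}. For these types, this recovers finiteness statements that Berger and Breuil \cite{BB} prove with $(\varphi,\Gamma)$-modules. It says nothing about the existence of a stable lattice.
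\end{rem}

\section{The main theorem}\label{proof}

\subsection{Reduction to a faithfulness statement}
We return to the setting of \S\ref{prelim}.

\begin{lem}\label{depth}
Let $\Theta$ be a $K$-stable lattice in $V^{\oplus n}$. Then $M(\Theta/\varpi\Theta)$ is killed by $\fa+(\varpi)$, and it has no non-zero element killed by $\mm$.
\end{lem}

\begin{proof}
Let $\Theta_0$ be a $K$-stable lattice in $V$. The module $M(\Theta)$ is $\OO$-torsion free and $M(\Theta)[1/p]\cong M(\Theta_0)[1/p]^{\oplus n}$. So $\fa$ kills $M(\Theta)$, which gives the first assertion.

For $n=1$ the second assertion holds because $M(\Theta)$ has depth $2$ by Theorem \ref{input}(d), and $\varpi$ is regular on it. In general, the submodules $\Theta\cap V^{\oplus i}$ filter $\Theta$ with graded pieces that are lattices in $V$, and we conclude by the exactness of $M$.
\end{proof}

\begin{lem}\label{criterion}
If \eqref{star} holds, then $R$ is Cohen--Macaulay.
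\end{lem}

\begin{proof}
Let $r\in R/\varpi R$ be killed by $\mm$. For each $\Theta$ as above, $rM(\Theta/\varpi\Theta)$ is killed by $\mm$, and so it is zero by Lemma \ref{depth}. Now \eqref{star} gives $r=0$. Thus $R/\varpi R$ has positive depth. Since $\varpi$ is regular on $R$, and $\dim R=2$ by Theorem \ref{input}(d), the ring $R$ is Cohen--Macaulay.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{criterion} it remains to prove \eqref{star}, which is the following statement.

\begin{thm}
Suppose that $r\in\Rp$ kills $M(\Theta/\varpi\Theta)$ for every $n\geq1$ and every $K$-stable lattice $\Theta$ in $V^{\oplus n}$. Then $r\in\fa+(\varpi)$.
\end{thm}

\begin{proof}
Let $\Sigma$ run over the non-empty finite sets of maximal ideals of $\Rp[1/p]$ containing $\fa$, and put $\Pi_\Sigma=\bigoplus_{\nn\in\Sigma}\Pi[\nn]\subset\Pi$. By \eqref{fibre}, the $V$-isotypic subspace of $\Pi_\Sigma$ is a finite direct sum of copies of $V$. Let $\Theta_\Sigma$ be its intersection with $\Pi^0$. By Theorem \ref{saturated}, the module $\OO[G]\Theta_\Sigma$ is saturated in $\Pi_\Sigma\cap\Pi^0$, and hence in $\Pi^0$. It is stable under $\Rp$ and grows with $\Sigma$. So the directed union
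\[\cL=\bigcup_\Sigma\OO[G]\Theta_\Sigma\]
is a saturated $\Rp[G]$-submodule of $\Pi^0$.

The ideal $\fa$ kills $\cL$. On the other hand, by \eqref{fibre}, $\cL$ contains a non-zero vector of $\Pi[\nn]$ for every $\nn\supset\fa$. So the image of $\Ann(\cL)$ in $R[1/p]$ lies in every maximal ideal. Since $R[1/p]$ is reduced and Jacobson, and $R$ is $\OO$-flat, we obtain $\Ann(\cL)=\fa$. Proposition \ref{ann} now gives
\[\Ann(\cL/\varpi\cL)=\fa+(\varpi).\]

By assumption $r$ kills $\Hom_K(\Theta_\Sigma/\varpi\Theta_\Sigma,N^\vee)$. In particular it kills the image of the natural map
\[\Theta_\Sigma/\varpi\Theta_\Sigma\longrightarrow\cL/\varpi\cL\hookrightarrow N^\vee.\]
As $\Sigma$ varies these images generate $\cL/\varpi\cL$ under $G$, and $r$ commutes with $G$. Hence $r$ kills $\cL/\varpi\cL$, that is, $r\in\fa+(\varpi)$.
\end{proof}

\end{document}
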